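# The Hardy–Sobolev system of arbitrary order: sharp existence and classification at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villavert determined when the Hardy–Sobolev integral system of order $\alpha\in(0,n)$ has a positive solution for *some* coefficients bounded above and below. In his whole parameter range, we determine when it has one for constant coefficients. The answer is the same for measurable coefficients sufficiently close to constants. On the threshold hyperbola we prove, for every order, that all positive solutions are radial, with no assumption at infinity. For $\alpha\ge2$ there is exactly one solution up to the symmetries of the system.

## 1. Introduction

Let $n\ge2$, $0<\alpha<n$, $p,q>0$ and $\sigma_1,\sigma_2<\alpha$. Put $m=n-\alpha$ and $K(x)=|x|^{-m}$. We study
$$u=K*f,\qquad v=K*g,\qquad f=|x|^{-\sigma_1}v^q,\quad g=|x|^{-\sigma_2}u^p. \tag{1.1}$$
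A *solution* is a pair of positive continuous functions satisfying (1.1) at every point of $\mathbb R^n$. We also consider
$$u=c_1(x)\,K*f,\qquad v=c_2(x)\,K*g,\qquad \Lambda^{-1}\le c_1,c_2\le\Lambda, \tag{1.2}$$
with measurable coefficients and positive, locally bounded solutions. Set
$$a=\frac1{p+1},\qquad b=\frac1{q+1},\qquad \delta=a(n-\sigma_2)+b(n-\sigma_1)-m,$$
and, when $pq>1$,
$$\theta_1=\frac{\alpha-\sigma_1+q(\alpha-\sigma_2)}{pq-1},\qquad \theta_2=\frac{\alpha-\sigma_2+p(\alpha-\sigma_1)}{pq-1}.$$
The *critical hyperbola* is $\delta=0$.

### Previous results

Villavert [V1, Theorem 2] proved, for $n\ge 3$ and $\sigma_i\in[0,\alpha)$, that (1.2) is solvable for some $\Lambda,c_1,c_2$ if and only if $pq>1$ and $\max\theta_i<m$. For $\alpha\ge2$ and $\delta>0$ he also excluded radial solutions of (1.1). The assumption of radial symmetry was removed in a series of preprints in 2026.

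**Theorem L.** *If $pq>1$ and $\delta>0$, then (1.1) has no solution.*

This is due to OpenAI [O] for $\alpha=2$, and to Mei–Wei [MW] for $\alpha<2$ without weights. As stated, it follows from Li–Lu–Zhang [LLZ, Theorem 1.2] for $\alpha<2$ and Le [Le, Theorem 1.5] for $\alpha>1$. Hu–Long–Zou [HLZ] treat all orders, and allow Dini continuous coefficients satisfying a one-sided condition along rays.

Existence for $\delta\le0$ was known in the following cases:

- on the critical hyperbola, from Lieb's extremals [Lb];
- for $\alpha=2$ [BG], and for even $\alpha$ with $\sigma_i<2$ [V2];
- for $\alpha<2$ with $a+b>1-\alpha$ [LLZ];
- for $\alpha<2$, $\delta<0$, $p,q>1$ and no weights (Cheng–Gui–Hu; see [LLZ]).

Cheng, Huang and Li [CHL] asked whether all solutions of the unweighted critical system are translates and dilates of a single pair. This is classical for the scalar equation [CLO, Li2]. Finite-energy solutions of the system are radial [Ha]. H. Lu [Lu] recently proved uniqueness results for the unweighted Hardy–Littlewood–Sobolev extremizers, using total positivity. Without an assumption at infinity, Guo, Hu, Peng and Yuan [GHPY] settled the question for $\alpha=2$.

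### New results

**Theorem 1.** *Let $0<\alpha<n$ and $\sigma_1,\sigma_2\in[0,\alpha)$. The following are equivalent:*

*(a) $\delta\le0$;*

*(b) system (1.1) has a solution;*

*(c) for every $\Lambda>1$, system (1.2) has a solution for some $c_1,c_2$.*

*If $\alpha\ge2$, then (a) and (b) are equivalent for all $\sigma_1,\sigma_2<\alpha$.*

**Theorem 2.** *Let $0<\alpha<n$, $\sigma_1,\sigma_2\in[0,\alpha)$ and $\delta=0$. Every solution of (1.1) is radial and nonincreasing about some point. This point is the origin if $(\sigma_1,\sigma_2)\ne(0,0)$.*

**Theorem 3.** *Let $2\le\alpha<n$, $\sigma_1,\sigma_2<\alpha$ and $\delta=0$. Up to the dilations $(\lambda^{\theta_1}u(\lambda\,\cdot),\lambda^{\theta_2}v(\lambda\,\cdot))$, system (1.1) has exactly one radial solution. Its energy $\int ug$ is finite.*

**Corollary.** *If $2\le\alpha<n$, $\sigma_i\in[0,\alpha)$ and $\delta=0$, then (1.1) has exactly one solution up to dilations and, when $\sigma_1=\sigma_2=0$, translations.*

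Theorem 1 completes the constant-coefficient criterion in the whole range of [V1, Theorem 2]. In particular it covers the non-even orders above $2$, and it removes the condition $a+b>1-\alpha$ for these weights. It also extends Theorem L to merely measurable coefficients near $1$.

Theorem 2 and the Corollary assume no boundedness, decay or integrability. They answer the question of [CHL] for every $\alpha\ge2$, and extend [GHPY] both in the order and to Hardy weights.

No novelty is claimed for uniqueness among unweighted finite-energy solutions. We do not prove uniqueness for $\alpha<2$. Theorem L is used only for the necessity of (a) and for the weighted case of Theorem 2.

Several tools are borrowed. Section 4 is an infinitesimal form of continuous Steiner symmetrization [Br, CHVY]. The localization in Lemma 5.1 is that of [O] (see also [Le]), but we keep the nonnegative defect in the interval inequality. We also use the doubling argument of [PQS], Pohozaev sign arguments at isolated blow-up points in the manner of Schoen and Y. Y. Li [Li1], and the sliding method [BN]. The main new step, in Section 5, is to count concentration regions by means of the defect.

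## 2. Preliminaries

We write $B_r=B(0,r)$, and $\operatorname{avg}$ denotes a mean value. For a measure $\mu\ge0$ and $B=B(x_0,r)$, elementary kernel estimates give
$$\inf_BK*\mu\asymp\operatorname{avg}_BK*\mu\asymp\int(r+|y-x_0|)^{-m}\,d\mu(y). \tag{2.1}$$

Suppose $u\ge cK*f$ and $v\ge cK*g$, with $u,v$ positive. Then
$$\inf_{B_r}u\ge cr^{\alpha-\sigma_1}\big(\inf_{B_r}v\big)^q,\qquad \inf_{B_r}v\ge cr^{\alpha-\sigma_2}\big(\inf_{B_r}u\big)^p. \tag{2.2}$$
Combining these and letting $r\to\infty$ shows that $pq>1$. It then follows that
$$\inf_{B_r}u\le Cr^{-\theta_1},\qquad \inf_{B_r}v\le Cr^{-\theta_2}. \tag{2.3}$$
By (2.1), solutions of (1.1) therefore satisfy
$$\operatorname{avg}_{B_r}u+r^{-m}\!\int_{B_r}f\le Cr^{-\theta_1},\qquad \operatorname{avg}_{B_r}v+r^{-m}\!\int_{B_r}g\le Cr^{-\theta_2}. \tag{2.4}$$
The constants do not depend on the solution. Without weights, the balls may have any centre.

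The condition $\delta\le0$ also implies $pq>1$, because it gives $m(a+b)<m$. So we assume $pq>1$ from now on. Positive constant factors in (1.1) can then be removed by multiplying $u$ and $v$ by constants. We have
$$q\theta_2=\theta_1+\alpha-\sigma_1,\qquad p\theta_1=\theta_2+\alpha-\sigma_2.$$
If $\delta=0$, then
$$\theta_1=a(n-\sigma_2),\qquad\theta_2=b(n-\sigma_1),\qquad\theta_1+\theta_2=m.$$

We use the standard *iteration lemma*: if $\phi\ge0$ is bounded on $[1,2]$ and $\phi(s)\le\frac12\phi(t)+A(t-s)^{-k}$ for $s<t$, then $\phi(1)\le C_kA$.

**Lemma 2.1.** *Let $f_j\ge0$ and $\sup_j\int(1+|y|)^{-m}f_j<\infty$. Pass to a subsequence such that $f_j\,dy\to\mu$ vaguely and*
$$A_\infty=\lim_{\mathbb N\ni R\to\infty}\lim_j\int_{|y|>R}|y|^{-m}f_j$$
*exists. Let $\sigma<\alpha$, and let $O$ be an open set on each compact subset of which $f_j\le C(1+|y|^{-\sigma})$ for large $j$. Then $K*f_j\to A_\infty+K*\mu$ locally uniformly in $O$, and the limit is continuous there.*

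*Proof.* The region $|x-y|<\varepsilon$ contributes $O(\varepsilon^\alpha+\varepsilon^{\alpha-\sigma})$. For $|y|>R$ we have $K(x-y)=(1+O(1/R))|y|^{-m}$. On the remaining region the kernel is uniformly continuous, and vague convergence applies. ∎

**Lemma 2.2.** *Let $(u,v)$ be a solution with $u+v\le C_1$ on $B'=B(x_0,3r)$. If weights are present, assume $0\notin\overline{B'}$. Then $u,v$ are smooth in $B(x_0,r)$, and there*
$$u+|\nabla u|\le C\inf_{B'}u,\qquad v+|\nabla v|\le C\inf_{B'}v.$$
*The constant depends only on $C_1$, the ball and the parameters.*

*Proof.* Let $u_0,v_0$ be the two infima. As in (2.2), $v_0^q\le Cu_0$ and $u_0^p\le Cv_0$. If $B(x,2\rho)\subset B'$, splitting the integral at $|x-y|=\rho$ and using (2.1) gives
$$u(x)\le C\rho^{-m}u_0+C\rho^\alpha\sup_{B(x,\rho)}v^q.$$
Insert the corresponding bound for $v$. For some $k>0$ we obtain
$$u(x)\le C\rho^{-k}u_0+C\rho^\alpha C_1^{pq-1}\sup_{B(x,2\rho)}u.$$
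For small $\rho$ the last coefficient is at most $\frac12$. The iteration lemma gives $u\le Cu_0$ on $B(x_0,2r)$, and likewise $v\le Cv_0$.

Thus $u/u_0$ and $v/v_0$ lie in $[1,C]$ there, and they solve (1.1) with bounded constant factors. The usual interior Schauder bootstrap for Riesz potentials bounds all their derivatives on $B(x_0,r)$. ∎

Applied to dilates of a fixed solution, the lemma gives $|\nabla u|+|\nabla v|\le C/|x|$ near $0$.

**Lemma 2.3.** *Let $\chi\ge0$ be smooth. Let $u=K*f$ and $v=K*g$ be positive and continuous, where $f=\chi|x|^{-\sigma_1}v^q$ and $g=\chi|x|^{-\sigma_2}u^p$. For $X=H(x)x$ with $H\in C_c^\infty(\mathbb R^n)$,*
$$\begin{aligned}&a\int u^{p+1}\operatorname{div}(\chi|x|^{-\sigma_2}X)+b\int v^{q+1}\operatorname{div}(\chi|x|^{-\sigma_1}X)\\&\qquad=m\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\pi,\end{aligned}$$
*where $d\pi=K(x-y)g(x)f(y)\,dx\,dy$.*

*Proof.* The same bootstrap shows that $u,v$ are smooth off $0$. Suppose first that $H$ vanishes near $0$. With $K_\varepsilon=(|x|^2+\varepsilon^2)^{-m/2}$,
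$$\int\operatorname{div}(gX)\,K_\varepsilon*f+\int\operatorname{div}(fX)\,K_\varepsilon*g=-\iint(X(x)-X(y))\cdot\nabla K_\varepsilon(x-y)\,g(x)f(y).$$
The marginals $ug$ and $vf$ of $\pi$ are locally integrable, and $X$ is Lipschitz with compact support. So we may let $\varepsilon\to0$ by dominated convergence. Integration by parts on the left gives the formula.

For general $H$, cut it off near $0$. The Lipschitz constants of the vector fields stay bounded, so dominated convergence applies again. ∎

## 3. Proof of Theorem 1

### Existence

Assume $\delta\le0$, and either $\sigma_1,\sigma_2\ge0$ or $\alpha\ge2$. Fix a radial nonincreasing $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and let $0<\varepsilon\le1$.

Let $\mathcal C$ be the closed convex set of pairs of continuous, radial, nonincreasing functions $\overline{B_1}\to[\varepsilon,1+\varepsilon]$. For $(u,v)\in\mathcal C$ put
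$$w_1=K*(\chi|y|^{-\sigma_1}v^q),\qquad w_2=K*(\chi|y|^{-\sigma_2}u^p).$$
These functions are radial and nonincreasing. If $\sigma_i\ge0$, this holds because they are convolutions of such functions. If $\alpha\ge2$, it holds because they are radial and superharmonic.

Define $R>0$ by $\max_iR^{\alpha-\sigma_i}w_i(0)=1$. Then $R$ is continuous and bounded on $\mathcal C$, and $R\ge c>0$ independently of $\varepsilon$. The map
$$(u,v)\mapsto(\varepsilon+R^{\alpha-\sigma_1}w_1,\ \varepsilon+R^{\alpha-\sigma_2}w_2)$$
is a continuous self-map of $\mathcal C$, and it is compact by Lemma 2.1. Schauder's theorem gives a fixed point.

Replacing $x$ by $x/R$, we obtain radial nonincreasing functions on $\mathbb R^n$ with
$$u_\varepsilon=\varepsilon+K*\big(\chi(y/R_\varepsilon)|y|^{-\sigma_1}v_\varepsilon^q\big),\qquad v_\varepsilon=\varepsilon+K*\big(\chi(y/R_\varepsilon)|y|^{-\sigma_2}u_\varepsilon^p\big)$$
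and $\max\{u_\varepsilon(0),v_\varepsilon(0)\}=1+\varepsilon$.

Estimate (2.3) holds for $r\le R_\varepsilon/2$. By monotonicity, the two sources are bounded by
$$C\min\{|y|^{-\sigma_i},|y|^{-\alpha-\theta_i}\},\qquad i=1,2. \tag{3.1}$$
Let $\varepsilon\to0$ along a sequence with $R_\varepsilon\to R\in(0,\infty]$. Lemma 2.1 applies with $A_\infty=0$. The limit $(u,v)$ satisfies $\max\{u(0),v(0)\}=1$, so both components are positive. If $R=\infty$, it solves (1.1).

If $R<\infty$, apply Lemma 2.3 with $\chi_R=\chi(\cdot/R)$ and $H=1$ on $B_R$. Since $\int ug=\int vf$, we get
$$\delta\int ug+\int(x\cdot\nabla\chi_R)\big(a|x|^{-\sigma_2}u^{p+1}+b|x|^{-\sigma_1}v^{q+1}\big)=0.$$
The first term is nonpositive and the second is negative, which is impossible.

Thus (a) implies (b). Theorem L gives the converse, and (b) trivially implies (c).

### Coefficients close to constants

Replace $u,v$ in (1.2) by $u/c_1,v/c_2$. After renaming the coefficients and replacing $\Lambda$ by $\Lambda^{\max(p,q)}$, we obtain continuous solutions of
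$$u=K*(c_1f),\qquad v=K*(c_2g),\qquad\Lambda^{-1}\le c_i\le\Lambda. \tag{3.2}$$
This class is invariant under dilations.

**Lemma 3.1.** *If $n(a+b)>m$, there are $\Lambda_0>1$ and $C$ such that all solutions of (3.2) with $\Lambda\le\Lambda_0$ satisfy $u\le C|x|^{-\theta_1}$ and $v\le C|x|^{-\theta_2}$.*

*Proof.* Let $\beta_i$ be the value of $\theta_i$ for $\sigma_1=\sigma_2=0$. If the lemma fails, dilation gives solutions with $\Lambda_j\to1$ and points $|x_j|=1$ at which $M_j=u_j^{1/\beta_1}+v_j^{1/\beta_2}$ tends to infinity.

Put $d_j(x)=\frac12-|x-x_j|$. Let $y_j$ maximize $d_jM_j$, and put $r_j=1/M_j(y_j)$. Then $d_j(y_j)/r_j\to\infty$, and $M_j\le2/r_j$ on $B(y_j,d_j(y_j)/2)$.

By Lemma 2.1, a subsequence of $\big(r_j^{\beta_1}u_j,r_j^{\beta_2}v_j\big)(y_j+r_j\,\cdot)$ converges locally uniformly to a nonzero bounded pair with
$$U=A_\infty+k_1K*V^q,\qquad V=A_\infty'+k_2K*U^p,\qquad k_1,k_2>0.$$
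Since $K*1=\infty$, both additive constants vanish. This contradicts the unweighted case of Theorem L. ∎

Now suppose that $\sigma_i\ge0$, $\delta>0$, and (3.2) has solutions with $\Lambda_j\to1$. Then $n(a+b)>m$, so Lemma 3.1 applies. Dilate the solutions so that $\max(u_j^{1/\theta_1}+v_j^{1/\theta_2})=1$.

The maximum points stay bounded by Lemma 3.1, and the sources obey (3.1). Lemma 2.1 produces a solution of (1.1), contradicting Theorem L. Hence (c) implies (a). ∎

## 4. Level intervals and a symmetry criterion

In this section $\delta=0$ and $\sigma_i\ge0$. Fix a unit vector $e$ and write $x=z+se$ with $z\perp e$.

An *interval of $g$* is a component $I$ of $\{s:g(z+se)>\lambda\}$, labelled by $z$ and $\lambda>0$. We identify it with a segment in $\mathbb R^n$. The symbol $\sum_I$ means summation over the components followed by integration in $dz\,d\lambda$.

For $\lambda<g(x)$, let $I(x,\lambda)$ be the interval containing $x$. Its endpoints are measurable in $(e,x,\lambda)$. The layer-cake formula reads
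$$\sum_I\xi_I\int_I\varphi=\int\varphi(x)\int_0^{g(x)}\xi_{I(x,\lambda)}\,d\lambda\,dx. \tag{4.1}$$
Intervals of $f$ are denoted by $J$.

For bounded $I,J$ on distinct lines, with midpoints $c_I,c_J\in\mathbb R$, put
$$\Phi(I,J)=\int_I\int_J\partial_eK(x-y)\,ds'\,ds,\qquad y=z'+s'e.$$
Then
$$\operatorname{sign}\Phi(I,J)=\operatorname{sign}(c_J-c_I). \tag{4.2}$$
To see this, write $K(x-y)=k(s-s')$ and $c=c_I-c_J$. Let $w$ be the convolution of the indicators of the two centred intervals. It is even, compactly supported and nonincreasing on $[0,\infty)$. Now (4.2) follows from
$$\Phi=\int_0^\infty k'(t)\,[w(t-c)-w(t+c)]\,dt$$
and $k'<0$ on $(0,\infty)$. The same holds for $\Phi_\varepsilon$, defined with $K_\varepsilon$.

**Lemma 4.1.** *Let $u,v$ be positive and continuous off a locally finite set, and satisfy (2.4). For almost every $e$, almost all intervals of $f$ and $g$ are bounded. If moreover $c_I=c_J$ for almost every $e$ and almost every pair $(I,J)$, then $f$ and $g$ are radial and nonincreasing about a common point.*

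*Proof.* By (2.4), $\int_{S^{n-1}}\int_1^\infty(u+v)(x+se)\,s^{-1}ds\,de<\infty$ for each $x$. The first claim follows by Fubini's theorem.

Under the second hypothesis, for almost every $e$ almost all intervals have one midpoint $c(e)$. So $f$ and $g$ are symmetric about the hyperplane $x\cdot e=c(e)$, and nonincreasing away from it.

Choose an orthonormal basis of such directions. The corresponding hyperplanes meet at a point $x_0$, about which $g$ is even. For any other such $e$, evenness gives $c(e)=2x_0\cdot e-c(e)$, so its hyperplane also contains $x_0$. These reflections generate a dense subgroup of the orthogonal group centred at $x_0$, and the claim follows. ∎

**Proposition 4.2.** *Let $(u,v)$ be a solution. Suppose there are $\eta>0$, $C$ and $R_j\to\infty$ such that*
$$|x|^{\theta_1}u+|x|^{\theta_2}v\le C\quad\text{for }R_j\le|x|\le(1+\eta)R_j.$$
*Then the conclusion of Theorem 2 holds.*

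*Proof.* Choose $0\le\zeta\le1$, equal to $1$ on $B_{1+\eta/3}$ and supported in $B_{1+2\eta/3}$, with $\zeta,\zeta^p,\zeta^q\in C^1$. Put
$$\zeta_j=\zeta(\cdot/R_j),\qquad f_j=\zeta_j^qf,\qquad g_j=\zeta_j^pg.$$
We have
$$K*f_j-\zeta_ju=(1-\zeta_j)u-K*\big((1-\zeta_j^q)f\big).$$
Rescale to $R_j=1$, use Lemma 2.2 inside the annulus, and use (2.1) and (2.3) for the outer part of the integral. This shows that on $\operatorname{supp}\zeta_j$,
$$|\nabla(K*f_j-\zeta_ju)|\le CR_j^{-\theta_1-1},\qquad|\nabla(K*g_j-\zeta_jv)|\le CR_j^{-\theta_2-1}. \tag{4.3}$$
By (2.4), $\int g_j\le CR_j^{\theta_1}$ and $\int f_j\le CR_j^{\theta_2}$.

Fix $c_0\in\mathbb R$, with $c_0>0$ if weights are present. For intervals of $g_j$ and $f_j$, let $\xi=1$ if the midpoint exceeds $c_0$, and $\xi=0$ otherwise. Fubini's theorem and (4.2) give
$$\sum_I\xi_I\int_I\partial_e(K_\varepsilon*f_j)+\sum_J\xi_J\int_J\partial_e(K_\varepsilon*g_j)=-\sum_{I,J}|\xi_I-\xi_J|\,|\Phi_\varepsilon(I,J)|.$$

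We may let $\varepsilon\to0$ on the left, for two reasons.

- The inner integral in (4.1) is bounded and compactly supported. In the weighted case this holds because $\xi_I=1$ forces $\lambda\le\sup_{|x|\ge c_0}g_j$.
- We have $K_\varepsilon*f_j\to K*f_j$ in $W^{1,1}_{\rm loc}$. For $\alpha>1$, use $\nabla K\in L^1_{\rm loc}$. For $\alpha\le1$, use $f_j\in W^{1,1}$, which holds because $|\nabla f|\le C|x|^{-\sigma_1-1}$ near $0$ and $\sigma_1+1<n$.

The same statements hold with $f$ and $g$ exchanged. Write $[\varphi]_I$ for the increment of $\varphi$ across $I$. Fatou's lemma and (4.3) yield
$$\sum_{I,J}|\xi_I-\xi_J|\,|\Phi(I,J)|+\sum_I\xi_I[\zeta_ju]_I+\sum_J\xi_J[\zeta_jv]_J\le C/R_j. \tag{4.4}$$

At the endpoints of $I$ we have $\zeta_ju=(\lambda|x|^{\sigma_2})^{1/p}$. Hence $[\zeta_ju]_I=0$ if $\sigma_2=0$, and $[\zeta_ju]_I>0$ if $\sigma_2>0$ and $c_I>0$. The same applies to $J$, so all terms in (4.4) are nonnegative.

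Every bounded interval of $g$ or $f$ is an interval of $g_j$ or $f_j$ for large $j$. Therefore the three sums, formed with the bounded intervals of $g$ and $f$, vanish.

Without weights, let $c_0$ range over $\mathbb Q$. By (4.2), $c_I=c_J$ for almost every pair. With weights, say $\sigma_2>0$, the second sum gives $c_I\le0$ almost everywhere, and then the first gives $c_J\le0$. Replacing $e$ by $-e$ shows that almost all midpoints are $0$.

Lemma 4.1 gives the required symmetry and monotonicity of $f,g$, and hence of their potentials. ∎

If $(\sigma_1,\sigma_2)\ne(0,0)$, then $n(a+b)=m+a\sigma_2+b\sigma_1>m$. Lemma 3.1 and Proposition 4.2 prove Theorem 2 in this case.

## 5. Theorem 2 without weights

Now let $\sigma_1=\sigma_2=0$ and $a+b=m/n$. By symmetry assume $q\ge p$, so that $qm\ge n+\alpha$. Put
$$M=u^{1/\theta_1}+v^{1/\theta_2}.$$
*Rescaling at $(x_0,r)$* means passing to the solution $(r^{\theta_1}u,r^{\theta_2}v)(x_0+r\,\cdot)$. It replaces $M$ by $rM(x_0+r\,\cdot)$.

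We must find the annuli required in Proposition 4.2. We shall show that two separated concentration points always cost a fixed amount of a certain defect, and that the total defect is finite.

### 5.1. The defect

For an open set $O$ define
$$D(O)=\operatorname{avg}_{e\in S^{n-1}}\sum_{I,J\Subset O}|\Phi(I,J)|\,|c_I-c_J|.$$
This set function is monotone, superadditive on disjoint sets, and invariant under rescaling. Also $D(B_R)\uparrow D(\mathbb R^n)$. Fix $0<\kappa<\min\{1,\theta_1,\theta_2\}$.

**Lemma 5.1.** *For every solution and all $s,d>0$,*
$$D(B_s)\le Cd^{-\kappa}\int_{B_{s+d}}M^{n-\kappa}.$$

*Proof.* Let $0\le H\le1$ be $1/d$-Lipschitz, equal to $1$ on $B_s$ and to $0$ outside $B_{s+d}$. Put $H_I=\inf_IH$. This vanishes when $I$ is unbounded.

Let $W=\int_I\int_JK(x-y)$. For bounded $I$ with endpoints $x_\pm$, put
$$W_1=\int_I\int_J\Big[K(x-y)-\tfrac12K(x_+-y)-\tfrac12K(x_--y)\Big]\le W.$$
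For bounded $J$, define $W_2\le W$ in the same way using the endpoints of $J$. Since $u(x_\pm)=\lambda^{1/p}$, and similarly for $v$,
$$\sum_JW_1=\int_I(u-\lambda^{1/p}),\qquad\sum_IW_2=\int_J(v-\lambda^{1/q}). \tag{5.1}$$

If both intervals are bounded, integration by parts gives
$$W_1=-\int_I\int_J(x\cdot e-c_I)\,\partial_eK,\qquad W_2=\int_I\int_J(y\cdot e-c_J)\,\partial_eK.$$
With $\omega_e=e\cdot(x-y)/|x-y|$, it follows from (4.2) that
$$W_1+W_2=m\int_I\int_J\omega_e^2K-|\Phi|\,|c_I-c_J|.$$
Omitting terms whose coefficient is zero, we have for all pairs
$$H_IW_1+H_JW_2\le\min\{H_I,H_J\}(W_1+W_2)+|H_I-H_J|\,W. \tag{5.2}$$

Sum (5.2) over all pairs. The left side converges absolutely because $ug,vf\in L^1_{\rm loc}$. Put
$$E_e=\sum_I\int_I(H-H_I)u+\sum_J\int_J(H-H_J)v,\qquad E'=\iint|H(x)-H(y)|\,d\pi.$$
By (5.1) and $\int_0^{u^p}(u-\lambda^{1/p})\,d\lambda=au^{p+1}$, the sum of the left sides is at least
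$$a\int Hug+b\int Hvf-E_e.$$
The sum of the right sides is at most
$$m\iint H(x)\omega_e^2\,d\pi-\sum_{I,J\Subset B_s}|\Phi|\,|c_I-c_J|+E_e+E'.$$
The mean of $m\omega_e^2$ over $e$ is $m/n=a+b$, and $|\int Hug-\int Hvf|\le E'$. Hence
$$D(B_s)\le2\operatorname{avg}_eE_e+2E'.$$

We estimate the two errors. If $|I(x,\lambda)|>2\ell$, then $u>\lambda^{1/p}$ on a segment of length $\ell$ starting at $x$ in direction $e$ or $-e$. By (2.4) on $B(x,\ell)$, the set of such $e$ has measure at most $C\lambda^{-1/p}\ell^{-\theta_1}$. Thus
$$\operatorname{avg}_e|I(x,\lambda)|^\kappa\le C\lambda^{-\kappa/(p\theta_1)}.$$
We have $H(x)-H_I\le(|I|/d)^\kappa\mathbf 1_{B_{s+d}}(x)$ and $\kappa<\theta_2<p\theta_1$. So the first part of $\operatorname{avg}_eE_e$ is at most
$$Cd^{-\kappa}\int_{B_{s+d}}u^{p+1-\kappa/\theta_1}\le Cd^{-\kappa}\int_{B_{s+d}}M^{n-\kappa}.$$
The second part is estimated in the same way.

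Finally, $|H(x)-H(y)|\le(|x-y|/d)^\kappa$, and this difference vanishes unless $x$ or $y$ lies in $B_{s+d}$. By (2.4) on dyadic annuli,
$$\int|x-y|^{\kappa-m}f(y)\,dy\le\rho^\kappa u(x)+C\rho^{\kappa-\theta_1}\qquad(\rho>0).$$
Taking $\rho=u(x)^{-1/\theta_1}$, and arguing symmetrically in $y$, gives the same bound for $E'$. ∎

### 5.2. Isolated blow-up

Call a sequence of solutions *admissible* if $M_j$ is uniformly bounded on compact subsets of $\mathbb R^n\setminus\Sigma$, for some locally finite set $\Sigma$.

Put $\underline u_j=\inf_{B_1}u_j$ and $\underline v_j=\inf_{B_1}v_j$. By (2.1), the infima over any other fixed ball are comparable to these. By (2.2) and (2.3), after passing to a subsequence, $\underline u_j$ and $\underline v_j$ converge and
$$\underline v_j^{\,q}/\underline u_j\to k<\infty,\qquad\underline u_j^{\,p}/\underline v_j\to k'<\infty.$$
By Lemmas 2.1 and 2.2, we may also assume that $u_j/\underline u_j\to\bar u>0$ and $v_j/\underline v_j\to\bar v>0$ locally uniformly off $\Sigma$, where
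$$\bar u=A_\infty+\sum_{z\in\Sigma}A_zK(\cdot-z)+K*(k\bar v^q),\qquad\bar v=A'_\infty+\sum_{z\in\Sigma}A'_zK(\cdot-z)+K*(k'\bar u^p).$$
All the constants are nonnegative. We always pass to such a subsequence.

Call the sequence *degenerate* if $\underline u_j\to0$, or equivalently $\underline v_j\to0$. In that case
$$k=0,\qquad\bar u=A_\infty+\sum_{z\in\Sigma}A_zK(\cdot-z). \tag{5.3}$$
Indeed, $k(k')^q=\lim\underline u_j^{\,pq-1}=0$. If $k>0$, then $k'=0$, so $\bar v$ dominates a positive constant or a positive multiple of some $K(\cdot-z)$. Since $qm>n$, either case gives $K*\bar v^q\equiv\infty$, which is impossible.

**Lemma 5.2.** *For a degenerate sequence, if $A_z>0$ for some $z\in\Sigma$, then $\bar u=A_zK(\cdot-z)$.*

*Proof.* Take $z=0$ and write $\bar u=\Gamma+w$ with $\Gamma=A_0K$. Suppose $w\not\equiv0$. Then $w$ is smooth near $0$ and $\beta:=w(0)>0$.

Fix $d>0$ with $\overline{B_d}\cap\Sigma=\{0\}$. Let $H_0$ be a smooth radial nonincreasing cutoff, equal to $1$ on $B_1$ and supported in $B_2$. For small $\rho$ put $H=H_0(\cdot/\rho)$, $h=-x\cdot\nabla H$ and $X=Hx$. Lemma 2.3 reads
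$$\int h\,(au_jg_j+bv_jf_j)=\iint T\,d\pi_j, \tag{5.4}$$
with the bounded function
$$T(x,y)=\theta_1H(x)+\theta_2H(y)-m\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$

Let $\varepsilon$ be small. For $|y|\le\varepsilon\rho$,
$$T=(1-H(x))\Big(m\frac{x\cdot(x-y)}{|x-y|^2}-\theta_1\Big)\ge(\theta_2-C\varepsilon)(1-H(x)).$$
For $|y|\ge d$,
$$T=H(x)\Big(\theta_1-m\frac{x\cdot(x-y)}{|x-y|^2}\Big)\ge(\theta_1-C\rho)H(x).$$
Since $k=0$, the integral of $v_jf_j$ over $\varepsilon\rho<|y|<d$ is $o(\underline u_j\underline v_j)$. This controls the remaining part of the right side of (5.4), and the second term on its left.

The mass of $f_j/\underline u_j$ in $B_{\varepsilon\rho}$ tends to $A_0$. The potential of its restriction to $|y|\ge d$ tends to $w$ uniformly on $B_{2\rho}$. Dividing (5.4) by $\underline u_j\underline v_j$, we obtain
$$ak'\int h\bar u^{p+1}\ge\limsup_j\int\Big[(\theta_2-C\varepsilon)(1-H)\Gamma+(\theta_1-C\rho)\beta H\Big]\frac{g_j}{\underline v_j}.$$
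The bracket is at least $c(1+|x|)^{-m}$. By (2.1) the right side is positive, so $k'>0$.

Now $g_j/\underline v_j\to k'\bar u^p\ge k'\Gamma^p$ almost everywhere. Apply Fatou's lemma and let $\varepsilon\to0$:
$$a\int h\bar u^{p+1}\ge\theta_2\int(1-H)\Gamma^{p+1}+(\theta_1-C\rho)\beta\int H\Gamma^p. \tag{5.5}$$
In particular $pm<n$. Integration by parts gives
$$a\int h\Gamma^{p+1}=\theta_2\int(1-H)\Gamma^{p+1},\qquad\int h\Gamma^p=(n-pm)\int H\Gamma^p.$$
As $\rho\to0$, we have $a\bar u^{p+1}=a\Gamma^{p+1}+(\beta+o(1))\Gamma^p$ on $\operatorname{supp}h$. So (5.5) forces $n-pm\ge\theta_1$. But $n-pm<n-p\theta_1=\theta_1$, a contradiction. ∎

**Lemma 5.3.** *Take an admissible sequence. Suppose $z_j\to z$, $M_j(z_j)\to\infty$, and*
$$M_j(x)\le\min\{M_j(z_j),\,C/|x-z_j|\}\quad\text{on }B(z_j,r_0).$$
*Then $\bar u$ is unbounded near $z$.*

*Proof.* Shrink $r_0$ so that $B(z,2r_0)\setminus\{z\}$ misses $\Sigma$. Put
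$$P_j(r)=r^{\theta_1}\operatorname{avg}_{\partial B(z_j,r)}u_j,\qquad r_j=1/M_j(z_j).$$
After rescaling at $(z_j,r_j)$, we have $M\le1=M(0)$ on large balls. Lemma 2.2, (2.2) and (2.1) then give $P_j\ge c_L>0$ on $[r_j,Lr_j]$ for each fixed $L$.

Suppose $\bar u$ is bounded near $z$. Then $\lim_jP_j(r)/\underline u_j=O(r^{\theta_1})$ as $r\to0$. If $s_j$ minimizes $P_j$ on $[r_j,r_0]$, it follows that $P_j(s_j)/\underline u_j\to0$.

Hence $P_j(s_j)\to0$, which implies $s_j/r_j\to\infty$. Also $s_j\to0$, since $P_j(r)\ge cr^{\theta_1}\underline u_j$ for $r\le r_0$.

The sequence rescaled at $(z_j,s_j)$ is therefore admissible with $\Sigma=\{0\}$, and it is degenerate. By (5.3) its normalized limit is $A_0K+A_\infty$. The choice of $s_j$ shows that $A_0r^{-\theta_2}+A_\infty r^{\theta_1}$ has a minimum at $r=1$. So both constants are positive, contradicting Lemma 5.2. ∎

### 5.3. A lower bound for the defect

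By (2.3), there is $C_0$ such that $M\le C_0/|x-x_0|$ whenever $u\ge K*v^q$ and $v\ge K*u^p$ are radial and nonincreasing about $x_0$. Put $Q=3C_0$. Call $(x,y)$ a *bad pair* if
$$\min\{M(x),M(y)\}\,|x-y|\ge Q.$$
If a closed ball contains no bad pair, and $z$ maximizes $M$ on it, then
$$M(x)\le Q/|x-z|\quad\text{on that ball}. \tag{5.6}$$

If there is no bad pair at all, then $M(x)\le Q/|x|$ for $|x|>Q/M(0)$, and Proposition 4.2 applies. So assume that bad pairs exist. Let $r(x)$ be the least radius of a closed ball centred at $x$ that contains one. This function is positive and $1$-Lipschitz.

**Lemma 5.4.** *There are $L\ge1$ and $\varepsilon_0>0$, independent of the solution, such that $D(B(x,Lr(x)))\ge\varepsilon_0$ for all $x$.*

*Proof.* Otherwise, for each $j$ there are a solution and a point $x$ with $D(B(x,3jr(x)))<1/j$.

If some $x'\in B(x,jr(x))$ has $r(x')<r(x)/2$, move to $x'$ and repeat. The total displacement is less than $2jr(x)$. The process stops because $r$ is positive and continuous. Rescaling at the final point, we obtain solutions with
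$$r_j(0)=1,\qquad r_j\ge\tfrac12\ \text{on }B_j,\qquad D_j(B_j)<1/j.$$

Cover $\mathbb R^n$ by a locally finite family of balls $B(w_i,1/8)$. Let $z_{j,i}$ maximize $M_j$ on $\overline B(w_i,1/4)$. Pass to a subsequence such that $z_{j,i}\to z_i$ for each $i$. By (5.6), the sequence is admissible with $\Sigma=\{z_i\}$.

Call $z$ a *blow-up point* if $M_j$ is not uniformly bounded in any neighbourhood of $z$. If such a point lies in $B(w_i,1/8)$, then (5.6) gives $z=z_i$, and Lemma 5.3 applies along a subsequence. Thus $\bar u$ is unbounded near every blow-up point.

There are bad pairs $(x_j,y_j)$ in $\overline{B_1}$, and $|x_j-y_j|\ge r_j(x_j)\ge\frac12$. We may assume that they converge to $(x,y)$ with $x\ne y$.

*Degenerate case.* We have $M_j(x_j),M_j(y_j)\ge Q/2$. By Lemma 2.2, $M_j\to0$ uniformly near any point that is not a blow-up point. So $x$ and $y$ are both blow-up points. Then $A_x,A_y>0$ in (5.3), contradicting Lemma 5.2.

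*Nondegenerate case.* Now $(u_j,v_j)$ converges locally uniformly off $\Sigma$ to a positive pair $(u,v)$. By Fatou's lemma, this pair satisfies (2.4), $u\ge K*v^q$ and $v\ge K*u^p$.

We claim that its defect is zero. Take a line missing $\Sigma$, and a level $\lambda$ that is not a local minimum value of $g$ on that line. This excludes only countably many levels. If $I(x',\lambda)$ is bounded, then $g<\lambda$ at points arbitrarily near each endpoint. Hence the endpoints of $I_j(x',\lambda)$ converge to those of $I(x',\lambda)$. The same holds for $f$.

By (4.1), the defect is an integral of $|\Phi|\,|c_I-c_J|/(|I||J|)$ over directions, pairs of points and pairs of levels. Fatou's lemma therefore gives $D(\mathbb R^n)\le\liminf D_j(B_j)=0$.

By (4.2) and Lemma 4.1, $(u,v)$ is radial and nonincreasing about some $x_0$. Thus $M\le C_0/|\cdot-x_0|$. One of the two points, say $y$, satisfies $|y-x_0|\ge|x-y|/2$. Since $u$ is bounded near $y$, this is not a blow-up point. By Lemma 2.2 the convergence is uniform near $y$. Therefore
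$$Q\le\lim_jM_j(y_j)\,|x_j-y_j|\le2C_0,$$
a contradiction. ∎

### 5.4. Counting

Let $1\le s<s+2d\le2$ and $0<\rho_0\le d/L$. For $\rho=2^{-i}\rho_0$, $i\ge0$, choose a maximal $\rho/4$-separated subset of
$$\{x\in B_{s+d}:\rho/2<r(x)\le\rho\}.$$
The closed balls of radius $\rho/4$ about these points cover this set. By (5.6), each contributes at most $C\rho^\kappa$ to $\int M^{n-\kappa}$.

The concentric balls of radius $L\rho$ lie in $B_{s+2d}$, and a fixed fraction of them can be chosen pairwise disjoint. By Lemma 5.4 and superadditivity, there are at most $CD(B_{s+2d})$ points.

The set $\{x\in B_{s+d}:r(x)>\rho_0\}$ is covered by $C\rho_0^{-n}$ balls of radius $\rho_0$ without bad pairs. Summing over $i$ and using Lemma 5.1 gives
$$D(B_s)\le C(\rho_0/d)^\kappa D(B_{s+2d})+Cd^{-\kappa}\rho_0^{\kappa-n}.$$
Take $\rho_0$ to be a small fixed multiple of $d$. Then
$$D(B_s)\le\tfrac12D(B_{s+2d})+Cd^{-n}.$$
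Since $D(B_2)<\infty$ by Lemma 5.1, the iteration lemma gives $D(B_1)\le C$, with $C$ independent of the solution. Applying this to all dilates gives $D(\mathbb R^n)\le C$.

By superadditivity, $D(\mathbb R^n\setminus\overline{B_{R_0}})<\varepsilon_0$ for some $R_0$. Lemma 5.4 now gives $r(x)\ge(|x|-R_0)/L$.

For large $R$, the annulus $R\le|x|\le2R$ is therefore covered by $N$ closed balls without bad pairs, with $N$ independent of $R$. By (5.6), $M\le Q/\operatorname{dist}(\cdot,Z_R)$ on the annulus, for a set $Z_R$ of at most $N$ points.

Divide the annulus into $N+1$ shells of equal width. One of them has no point of $Z_R$ in its interior, and $M\le C/R$ on its middle third. Proposition 4.2 completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Let $\alpha\ge2$ and $\delta=0$. Regard radial functions as functions of $t=\log|x|$. With convolution on $\mathbb R$, system (1.1) becomes
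$$u=N*(e^{(\alpha-\sigma_1)t}v^q),\qquad v=N*(e^{(\alpha-\sigma_2)t}u^p),\qquad N(t)=\int_{S^{n-1}}|e^t\omega_0-\omega|^{-m}\,d\omega,$$
where $|\omega_0|=1$. We have $N(-t)=e^{mt}N(t)$ and $N\asymp\min\{1,e^{-mt}\}$.

Eliminating $v$, write the system as $u=\mathcal Tu$. Put $\mathcal Lw=-w'/w$. We shall apply the sliding method to $\mathcal Lu$.

### 6.1. A comparison principle

The kernel $N$ is log-concave. Indeed, for $t<0$ the classical formula for spherical means gives
$$N(t)=|S^{n-1}|\;{}_2F_1\big(\tfrac m2,1-\tfrac\alpha2;\tfrac n2;e^{2t}\big).$$
By Euler's integral,
$$N(t)=c\int e^{ms}E(s)E(s+t)\,ds,\qquad E(s)=(1-e^{2s})^{\alpha/2-1}\mathbf 1_{s<0}.$$
Both sides obey the same reflection rule, so this holds for all $t$. The integrand is log-concave in $(s,t)$ because $\alpha\ge2$. Marginals of log-concave functions are log-concave [Pr], which proves the claim.

Thus $\ell=\mathcal LN$ is nondecreasing, with limits $0$ at $-\infty$ and $m$ at $+\infty$. The function
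$$e^{mt/2}N(t)=\int(2\cosh t-2\omega_0\cdot\omega)^{-m/2}\,d\omega$$
is even and has negative derivative for $t>0$. So $\ell(-t)<m/2<\ell(t)$ for $t>0$.

If $F>0$ is continuous and $N*F$ is finite, then $N*F\in C^1$, and $\mathcal L(N*F)(t)$ is a weighted mean of $\ell(t-\cdot)$. It lies in $(0,m)$. It tends to $0$ at $-\infty$ if $F\in L^1$.

**Lemma 6.1.** *Let $F_1,F_2$ be positive and continuous, with $w_i=N*F_i$ finite and $F_1/F_2$ nonincreasing. Then $\mathcal Lw_1\ge\mathcal Lw_2$. If equality holds at one point, then $F_1/F_2$ is constant.*

*Proof.* The value of $w_1w_2(\mathcal Lw_1-\mathcal Lw_2)$ at $t$ is
$$\iint_{s<s'}N(t-s)N(t-s')\big[\ell(t-s)-\ell(t-s')\big]\big[F_1(s)F_2(s')-F_1(s')F_2(s)\big]\,ds\,ds'.$$
Both brackets are nonnegative, and the first is positive when $s<t<s'$. ∎

Applying the lemma twice, $\mathcal Lw_1\ge\mathcal Lw_2$ implies $\mathcal L\mathcal Tw_1\ge\mathcal L\mathcal Tw_2$, provided $\mathcal Tw_1$ and $\mathcal Tw_2$ are finite.

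### 6.2. A reference solution

Since $pq>1$, one of $q\theta_1>\theta_2$ and $p\theta_2>\theta_1$ holds. Exchanging the equations if necessary, assume the first. Since also $q\theta_2>\theta_1$,
$$[-\theta_2,\theta_1]\subset(-q\theta_1,q\theta_2). \tag{6.1}$$

**Lemma 6.2.** *There is a radial finite-energy solution $(u_*,v_*)$ such that $F_*=e^{(\alpha-\sigma_1)t}v_*^q$ satisfies, for some $\gamma>0$,*
$$\int(1+e^{ms})e^{\gamma|s|}F_*(s)\,ds<\infty. \tag{6.2}$$

*Proof.* For $U=e^{\theta_1t}u$ and $V=e^{\theta_2t}v$, the system reads $U=k*V^q$, $V=\check k*U^p$, where
$$k(t)=e^{\theta_1t}N(t)\asymp\min\{e^{\theta_1t},e^{-\theta_2t}\},\qquad\check k(t)=k(-t).$$

By [KS], convolution with a kernel in $L^{r_0}$ attains its norm from $L^{r_1}$ to $L^{r_2}$ whenever all $r_i\in(1,\infty)$ and $1/r_0+1/r_1=1+1/r_2$. Take $r_0=1/(a+b)$, $r_1=(q+1)/q$ and $r_2=p+1$. A maximizer may be taken nonnegative. After multiplication by constants, its Euler–Lagrange equation gives a positive solution $U\in L^{p+1}$, $V\in L^{q+1}$. Both functions are continuous and vanish at $\pm\infty$.

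We first prove exponential decay. Fix $\varepsilon>0$ with $\varepsilon\max\{1,p\}<\min\theta_i$. For $\tau>0$ put $\psi=e^{-\varepsilon|t|}+\tau$ and $S=\sup U/\psi$. Since $\psi(s)\le e^{\varepsilon|t-s|}\psi(t)$, we get $V\le C(S\psi)^p$, and then
$$U(t)\le CS\psi(t)\int k(t-s)e^{\varepsilon|t-s|}V(s)^{q-1/p}\,ds.$$
The right side is at most $\frac12S\psi(t)$ outside a compact set independent of $\tau$. Thus $S$ is bounded independently of $\tau$, and $U\le Ce^{-\varepsilon|t|}$.

The bounds on $k$ give two implications, with all inequalities on the whole line:

- $U\le Ce^{\beta t}$ implies $V\le C'e^{p\beta t}$ if $p\beta\in(-\theta_1,\theta_2)$;
- $V^q\le Ce^{\beta t}$ implies $U\le C'e^{\beta t}$ if $\beta\in(-\theta_2,\theta_1)$.

Start from the exponent $\beta/(pq)^j$ with $j$ large, and iterate using (6.1). This gives $U\le C_\beta e^{\beta t}$ for every $\beta\in(-\theta_2,\theta_1)$. One more use of the first implication gives $V^q\le C_\beta e^{\beta t}$ for all $\beta$ in a neighbourhood of $[-\theta_2,\theta_1]$. Since $F_*=e^{-\theta_1t}V^q$, this proves (6.2).

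It follows that $u_*\asymp N$, and
$$G_*:=e^{(\alpha-\sigma_2)t}u_*^p\asymp\min\{e^{(\alpha-\sigma_2)t},e^{-(pm-\alpha+\sigma_2)t}\}. \tag{6.3}$$
Both rates are positive, since $pm>p\theta_1>\alpha-\sigma_2>0$. So $F_*,G_*\in L^1$, and $(u_*,v_*)$ extends continuously to the origin as a solution. Its energy is $|S^{n-1}|\int U^{p+1}<\infty$. ∎

Put $\varphi_*=\mathcal Lu_*$. Since $N(t-s)\le(1+e^{ms})N(t)$, dominated convergence and (6.2) give $\varphi_*(-\infty)=0$ and $\varphi_*(+\infty)=m$.

**Lemma 6.3.** *There are $\eta_0,T>0$ such that, for $0<\eta\le\eta_0$, the function $\mathcal T(e^{-\eta t}u_*)$ is finite and*
$$\mathcal L\mathcal T(e^{-\eta t}u_*)\le\varphi_*+\eta/2\quad\text{for }|t|\ge T.$$

*Proof.* Let $P_t$ be the probability measure $N(t-s)G_*(s)\,ds/v_*(t)$. By (6.3), on each of $s\ge|t|$ and $s\le-|t|$ its density is comparable to its endpoint value times a fixed decaying exponential. So $\int e^{\gamma'|s|}dP_t\le Ce^{\gamma'|t|}$ for a small $\gamma'>0$. If $p\eta\le\gamma'$, Jensen's inequality gives
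$$\Big|\log\int e^{-p\eta s}\,dP_t\Big|\le\frac{p\eta}{\gamma'}\log\int e^{\gamma'|s|}\,dP_t\le C\eta(1+|t|).$$

Hence $\mathcal T(e^{-\eta t}u_*)=N*F_\eta$ with $|\log(F_\eta/F_*)(s)|\le C\eta(1+|s|)$. For small $\eta$ this gives
$$|F_\eta-F_*|\le C\eta e^{\gamma|s|}F_*,\qquad N*F_\eta\ge cN.$$
Since $\int(\ell(t-s)-\varphi_*(t))N(t-s)F_*(s)\,ds=0$, we obtain
$$|\mathcal L(N*F_\eta)(t)-\varphi_*(t)|\le C\eta\int|\ell(t-s)-\varphi_*(t)|\,(1+e^{ms})e^{\gamma|s|}F_*(s)\,ds.$$
The last integral does not depend on $\eta$. It tends to $0$ as $t\to\pm\infty$ by dominated convergence. ∎

### 6.3. Sliding

Let $(u,v)$ be any radial solution, and put $\varphi=\mathcal Lu$. Then $0<\varphi<m$. Finiteness of $u$ at the origin gives $\varphi(-\infty)=0$. The translate $\varphi_h=\varphi(\cdot-h)$ equals $\mathcal Lu_h$ for a dilate $(u_h,v_h)$ of $(u,v)$. Put
$$\eta(h)=\sup_{\mathbb R}(\varphi_h-\varphi_*)\ge0.$$

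The positive part of $\varphi_h-\varphi_*$ tends to $0$ as $|t|\to\infty$, locally uniformly in $h$. So $\eta$ is continuous. The limits of $\varphi$ and $\varphi_*$ also show that $\eta(h)\to0$ as $h\to+\infty$. For very negative $h$, we have $\eta(h)\ge\varphi(0)-\varphi_*(h)>0$.

Suppose $0<\eta(h)\le\eta_0$. Then $\mathcal Lu_h\le\mathcal L(e^{-\eta(h)t}u_*)$. Since $u_h=\mathcal Tu_h$, Lemmas 6.1 and 6.3 give $\varphi_h\le\varphi_*+\eta(h)/2$ for $|t|\ge T$. Consequently,
$$\eta(h)\le\eta_0\ \text{ and }\ \varphi_h\le\varphi_*\text{ on }[-T,T]\quad\Longrightarrow\quad\eta(h)=0. \tag{6.4}$$

The hypotheses of (6.4) hold for large $h$. Thus $\{\eta=0\}$ is a nonempty, closed, proper subset of $\mathbb R$. Let $h$ be a boundary point of it.

If $\varphi_h<\varphi_*$ on $[-T,T]$, then (6.4) would apply to all nearby values of $h$, which is impossible. So $\varphi_h\le\varphi_*$ everywhere, with equality at some point.

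Lemma 6.1, applied to the second equation, shows that $v_*/v_h$ is nonincreasing. Its equality case, applied to the first equation, gives $v_*=cv_h$ for a constant $c$. The equations then give $u_*=c^qu_h$ and $c=c^{pq}$. Hence $c=1$, and $(u,v)$ is a dilate of $(u_*,v_*)$.

This proves Theorem 3. Together with Theorem 2, it proves the Corollary. ∎
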